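\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\title{\bfseries All rational separating Poisson structures\\ of the generalized cubic H\'enon--Heiles systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

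\begin{abstract}
We determine all rational recursion operators that separate the Kaup--Kupershmidt, KdV$_5$ and Sawada--Kotera H\'enon--Heiles systems with a nonzero inverse-square term. In each case they correspond bijectively to triples $(n,m,f)$, where $n\ge1$ is a multiplier on a genus two Jacobian, $m\in\Z$ labels a translation, and $f$ is a nonconstant rational function of two variables.

The classification decides which operators are defined on the whole phase space $y\neq0$. For Kaup--Kupershmidt they are those with $n=1$, $m=0$ and $f$ polynomial. For Sawada--Kotera there is none. Nevertheless, the Sawada--Kotera system has a transcendental separating operator that is holomorphic on the whole phase space. We construct it from a Stokes multiplier of the first Painlev\'e equation. When the inverse-square term is repulsive, we also find all real rational Sawada--Kotera operators and show that each is singular at zero momentum.
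\end{abstract}

\tableofcontents

\section{Introduction and main results}

In the bi-Hamiltonian theory of separation of variables, the separating coordinates are the eigenvalues of a recursion operator $N=P_1P_0^{-1}$, where $P_1$ is a Poisson tensor compatible with the canonical tensor $P_0$ \cite{FP}. The theory does not say how to find $P_1$. One usually tries an ansatz, and an unsuccessful attempt leaves open whether a tensor of the desired kind exists.

Portaluri and Sottocornola \cite{PS} used the ansatz $P_1=\mathcal L_XP_0$ to obtain one recursion operator for each of the generalized Kaup--Kupershmidt and KdV$_5$ H\'enon--Heiles systems. Both are rational and regular for $y\ne0$. Their Sawada--Kotera construction requires the inverse-square term to vanish. Here we find all rational separating operators of the three generalized systems, and we settle the existence of a global operator in the Sawada--Kotera case.

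\paragraph{The three systems and their integrals.}
The phase space is
\[
\M=\{(p_x,p_y,x,y)\in\C^4:\ y\ne0\},\qquad \Omega=dp_x\wedge dx+dp_y\wedge dy,
\]
and the Hamiltonian is
\[
H=\tfrac12(p_x^2+p_y^2)+\tfrac12(\omega_1x^2+\omega_2y^2)+axy^2+\frac{a'}3x^3+\frac{\mu}{2y^2}.
\]
\emph{Throughout the paper $a\mu\neq0$. No genericity assumption is made on the parameters.} In the normalization of \cite{PS}, the three cases and their second integrals are as follows.

\medskip\noindent\textbf{(i) Sawada--Kotera (SK):} $a'=a$, $\omega_1=\omega_2=\omega$,
\[
K=(3p_xp_y+ay^3+3ax^2y+3\omega xy)^2+\mu\Bigl(\frac{9p_x^2}{y^2}+12ax\Bigr).
\]
\textbf{(ii) KdV$_5$:} $a'=6a$, with $\omega_1,\omega_2$ arbitrary,
\[
K=4ayp_xp_y+(4\omega_2-\omega_1-4ax)\Bigl(p_y^2+\frac\mu{y^2}\Bigr)+a^2y^4+4a^2x^2y^2+4a\omega_2xy^2+\omega_2(4\omega_2-\omega_1)y^2.
\]
\textbf{(iii) Kaup--Kupershmidt (KK):} $a'=16a$, $\omega_1=16\omega$, $\omega_2=\omega$,
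\[
K=9\Bigl(p_y^2+\omega y^2+\frac\mu{y^2}\Bigr)^2+12ay^2p_y(3xp_y-yp_x)-2a^2y^4(6x^2+y^2)+12ax(\mu-\omega y^4)-18\omega\mu.
\]

The next definition collects the hypotheses of the separation criterion in \cite[\S2.3]{PS}.

\begin{definition}\label{def:sep}
A \emph{separating operator} is a tensor $N=P_1P_0^{-1}$, where $P_1$ is a meromorphic Poisson tensor on $\M$ compatible with $P_0$, such that at a general point $N$ is semisimple with two distinct double eigenvalues $\lambda_1,\lambda_2$ and
\[
N^*\operatorname{span}\{dH,dK\}\subseteq\operatorname{span}\{dH,dK\},\qquad
d\lambda_1\wedge d\lambda_2\wedge dH\wedge dK\ne0 .
\]
It is \emph{rational} if its entries lie in $\C(p_x,p_y,x,y)$, and \emph{regular} if they lie in $\C[p_x,p_y,x,y^{\pm1}]$.
\end{definition}

\paragraph{Main results.}
In each case the classical separation is a two-to-one rational map $\Pi$ from $\M$ to unordered pairs of points of a plane with coordinates $(u,v)$. The two points lie on a genus two curve determined by $H$ and $K$. Let $o$ be the canonical class of this curve, and let $\delta$ be the divisor class of degree zero defined in \S\ref{ss:curves}. Addition of divisor classes gives rational maps on pairs of points,
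\begin{equation}\label{eq:Psi}
\Psi_{n,m}(D)=nD-(n-1)o+m\delta,\qquad n\ge1,\quad m\in\Z .
\end{equation}
Write $\Psi_{n,m}\circ\Pi=\{(u_1,v_1),(u_2,v_2)\}$. For a function $f(u,v)$, define $N=N_{n,m,f}$ by
\begin{equation}\label{eq:Nnmf}
N^*du_i=f(u_i,v_i)\,du_i,\qquad N^*dv_i=f(u_i,v_i)\,dv_i,\qquad i=1,2 .
\end{equation}
The operators of \cite{PS} are $N_{1,0,u}$ for KK and $N_{1,0,u/a}$ for KdV$_5$.

\begin{theorem}[Classification]\label{thm:A}
For each of the three systems, the map $(n,m,f)\mapsto N_{n,m,f}$ is a bijection from
$\Z_{\ge1}\times\Z\times(\C(u,v)\setminus\C)$ onto the set of rational separating operators.
\end{theorem}

No degree bound is imposed on $N$. Invariance under $\sigma:(y,p_y)\mapsto(-y,-p_y)$, which guides the ansatz in \cite{PS}, is a consequence of the theorem.

\begin{theorem}[Kaup--Kupershmidt]\label{thm:B}
The regular separating operators of the KK system are exactly the $N_{1,0,f}$ with $f\in\C[u,v]$ nonconstant.
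\end{theorem}

\begin{theorem}[Sawada--Kotera]\label{thm:C}
For the SK system the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is no regular separating operator: every rational one has poles in $\M$.
\item There is a separating operator that is holomorphic on all of $\M$, with $P_1=\mathcal L_XP_0$ for a holomorphic vector field $X$. One can take $N_{1,0,f}$, where $f$ is a Stokes multiplier of the first Painlev\'e equation, viewed as a function of the initial data. If the parameters are real and $\mu<0$, there is also a holomorphic separating operator that is real on the real phase space.
\item If the parameters are real and $\mu>0$, the rational separating operators with real coefficients are exactly the $N_{2m,m,f}$ with $m\ge1$ and $f\in\R(u,v)$ nonconstant. None of them extends continuously to a real neighbourhood of a point with $p_x=p_y=0$.
\end{enumerate}
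\end{theorem}

Proposition~\ref{prop:explicit} gives the deformation field, the matrix and the control matrix of the rational SK operator $N_{1,0,u}$.

\paragraph{Earlier work.}
The maps $\Pi$ are known. The KdV$_5$ system separates in parabolic coordinates. For KK and SK the separation is due to Ravoson--Gavrilov--Caboz \cite{RGC} when $\mu=0$ and to Verhoeven--Musette--Conte \cite{VMC} in general, the SK case being reached through the canonical transformation of \cite{BRW}. Enolski--Fedorov--Hone \cite{EFH} identified the invariant surfaces with Prym varieties. Particular compatible tensors and control matrices appear in \cite{GT,TT,S19,S20,PS}. Translations on the Jacobian give B\"acklund transformations \cite{KV}, and Tsiganov used translations and divisor doubling to produce further canonical variables for H\'enon--Heiles systems \cite{T15,T18}.

Thus the existence of the operators \eqref{eq:Nnmf} rests on known ideas. To our knowledge, the completeness of the list and Theorems~\ref{thm:B} and~\ref{thm:C} are new.

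The proof views a separation as a presentation of each invariant surface as a sum of two curves, in the spirit of the Lie--Wirtinger theory of translation manifolds \cite{Li}. We use standard monodromy arguments (cf.\ \cite{AC}), Shioda's way of computing Mordell--Weil groups \cite{Sh}, and a variant of Mumford's argument on two-forms and rational equivalence \cite{Mu}. In a related direction, Nakamura and Rains \cite{NR} used the absence of extra endomorphisms to recover spectral curves from Liouville tori.

Section~\ref{sec:prel} studies the separated curves and their Jacobians. Section~\ref{sec:cases} treats the three systems in turn. Theorem~\ref{thm:A} is proved in Section~\ref{sec:class}, and the other two theorems in Section~\ref{sec:global}.

\section{Preliminaries on separating operators and separated curves}\label{sec:prel}

\subsection{Darboux--Nijenhuis coordinates}

We use the following local result in the holomorphic category; see \cite{FP} and \cite[\S2.3]{PS}. Near a point where the conditions of Definition~\ref{def:sep} hold, there are functions $\nu_1,\nu_2$ with
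\begin{equation}\label{eq:DN}
\Omega=\sum_i d\nu_i\wedge d\lambda_i,\qquad N^*d\lambda_i=\lambda_i\,d\lambda_i,\qquad N^*d\nu_i=\lambda_i\,d\nu_i,\qquad \nu_i=\psi_i(\lambda_i,H,K).
\end{equation}

\subsection{Coordinates on pairs of points}

For an unordered pair of points $Q_i=(u_i,v_i)$ we use the birational coordinates $(p,s,\xi,\rho)$ defined by
\[
u_{1,2}=\xi\pm\sqrt\rho,\qquad v_{1,2}=p\pm s\sqrt\rho .
\]
If $f$ is a polynomial (or an entire function), then $f(Q_{1,2})=f_+\pm\sqrt\rho\,f_-$, where $f_\pm$ are polynomial (or entire) in $(p,s,\xi,\rho)$. Substitution gives
\begin{equation}\label{eq:trace}
\sum_i f(Q_i)\,dv_i\wedge du_i=f_+\,(2\,dp\wedge d\xi+ds\wedge d\rho)+f_-\,(dp\wedge d\rho+2\rho\,ds\wedge d\xi+s\,d\rho\wedge d\xi).
\end{equation}

\subsection{The separated curves}\label{ss:curves}

Two families of curves $C_h$, indexed by $h=(E,k)\in\C^2$, will occur. In both, $\alpha$ and $\beta$ are nonzero constants. We also write $C_h$ for the smooth projective model.

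\medskip\noindent\textbf{Type I.} On $S=\C^2$ put $F=\alpha v^2+g(u)$, where $g$ is a cubic polynomial, and let
\begin{equation}\label{eq:I}
C_h:\quad (F-E)^2=\beta u+k .
\end{equation}
With $z=F-E$ this curve becomes
\begin{equation}\label{eq:sextic}
u=\frac{z^2-k}{\beta},\qquad \alpha v^2=R(z):=E+z-g\Bigl(\frac{z^2-k}\beta\Bigr).
\end{equation}
The \emph{marked points} are the two points $\infty_\pm$ over $z=\infty$. We have $o=\infty_++\infty_-$, and we set $\delta=\infty_+-\infty_-$. Define $A,B$ by $F(Q_{1,2})=A\pm B\sqrt\rho$. Subtracting and adding the equations \eqref{eq:I} for $Q_1,Q_2$ shows that the curve through these points has
\begin{equation}\label{eq:Ek}
E=A-\frac\beta{2B},\qquad k=\frac{\beta^2}{4B^2}+B^2\rho-\beta\xi ,
\end{equation}
and that
\begin{equation}\label{eq:Bs}
B=\frac{\beta}{z_1+z_2},\qquad s=B\,\frac{v_1-v_2}{z_1-z_2}.
\end{equation}

\medskip\noindent\textbf{Type II.} On $S=\{u\ne0\}\subset\C^2$, with $q$ a quartic polynomial, let
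\begin{equation}\label{eq:II}
C_h:\quad \alpha uv^2+q(u)+\frac\beta u=Eu+k .
\end{equation}
Then $\alpha(uv)^2$ is a quintic in $u$ with constant term $-\beta$. The marked points are the point $\infty$ and the two points $O_\pm$ over $u=0$. We have $o=2\infty\sim O_++O_-$, and we set $\delta=O_+-\infty$.

\medskip
The curves are the preimages of lines under a map $\pi:S\to\C^2$ of degree two. In type I, $\pi=(F,F^2-\beta u)$. In type II, the components of $\pi$ are $u$ and the left side of \eqref{eq:II}. Two general points therefore lie on exactly one $C_h$. The resulting map from the symmetric square $S^{(2)}$ to the $h$-plane has general fibre birational to $J_h=\Pic^2(C_h)$. Hence \eqref{eq:Psi} defines a dominant rational self-map of $S^{(2)}$.

Let $\mathcal C$ be the family of projective curves over the open set of those $h$ for which the sextic or quintic is squarefree. Let $\varpi$ be the pull-back of $dv\wedge du$ to $\mathcal C$.

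\begin{lemma}\label{lem:form}
The form $\varpi$ is holomorphic on $\mathcal C$ and pulls back to zero on the marked sections. One has $\varpi=dE\wedge\eta_1+dk\wedge\eta_2$, where $\eta_1,\eta_2$ restrict to a basis of holomorphic differentials on $C_h$. Moreover,
\[
\Psi_{n,m}^*\sum_i dv_i\wedge du_i=n\sum_i dv_i\wedge du_i .
\]
\end{lemma}

\begin{proof}
Regard $v$ as a function of $(u,E,k)$. Then $\eta_1=v_E\,du$ and $\eta_2=v_k\,du$, so
\[
(\eta_1,\eta_2)=\Bigl(\frac{z\,dz}{\alpha\beta v},\frac{dz}{2\alpha\beta v}\Bigr)\ \text{ in type I},\qquad
(\eta_1,\eta_2)=\Bigl(\frac{u\,du}{2\alpha uv},\frac{du}{2\alpha uv}\Bigr)\ \text{ in type II}.
\]
These are the standard bases. At each marked point, either $\tau=u^{-1/2}$ or $\tau=u$ is a local parameter. In the coordinates $(\tau,E,k)$, each $\eta_j$ is thus a holomorphic multiple of $d\tau$. This proves the assertions about $\varpi$.

Pull $\mathcal C$ back to a small ball $T$ around a general point of $S\times S$, and write $\Psi_{n,m}(Q_1+Q_2)=Q_1'+Q_2'$. On this family there is a meromorphic function $\phi$ whose divisor is $Q_1'+Q_2'-nQ_1-nQ_2$ plus a combination of marked sections. On each fibre, the three-form $d\log\phi\wedge\varpi$ defines a meromorphic differential with values in the two-forms of $T$. Its residue at a section $Q$ of multiplicity $j$ is $j\,Q^*\varpi$. The marked sections contribute nothing, so the residue theorem gives the last identity.
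\end{proof}

\subsection{The generic Jacobian}

Let $\F=\C(E,k)$, let $C$ be the generic curve over $\overline\F$, and let $J=\Pic^2(C)$ with origin $o$. Any finite amount of algebraic data is defined over a countable algebraically closed subfield of $\C$. Call $h$ \emph{very general} if its coordinates are algebraically independent over that subfield. There is then a field isomorphism $\overline\F\simeq\C$ over the subfield that identifies $C,J$ with $C_h,J_h$. So we may prove algebraic statements about $J$ by analytic arguments on $J_h$.

For $Q\in C$ let $\Theta_Q=\{Q+Q':Q'\in C\}\subset J$, and let $\Theta$ be the common numerical class of these curves. We use the following standard facts \cite{BL}. One has $\Theta^2=2$. Every effective divisor of class $\Theta$ is a translate of $\Theta_Q$. A divisor defining a principal polarization is preserved by no nonzero translation. Finally, $C^{(2)}\to J$ is the blow-up of $o$.

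\begin{lemma}\label{lem:J}
In both types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\End J=\Z$. In particular, $J$ is simple and its N\'eron--Severi group is $\Z\Theta$.
\item Every finite subgroup of $J$ stable under $\operatorname{Gal}(\overline\F/\F)$ is the full $n$-torsion group $J[n]$ for some $n\ge1$.
\item The group of $\F$-rational divisor classes of degree zero is infinite cyclic, generated by $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finite branch points of the hyperelliptic curve are the solutions of $\Phi=E$, where
\[
\Phi(z)=g\Bigl(\frac{z^2-k}{\beta}\Bigr)-z\quad\text{(type I)},\qquad
\Phi(u)=\frac{q(u)-k}{u}+\frac\beta{u^2}\quad\text{(type II)}.
\]
As $k$ varies, the equation $\Phi'=0$ defines a smooth curve on which $k$ is nonconstant. In type I it is $2zg'(u)=\beta$, and in type II it is a graph over the $u$-line. So for general $k$ the zeros of $\Phi'$ are simple. The $k$-derivative of the corresponding critical value is $-1/(2z)$ in type I and $-1/u$ in type II. These derivatives distinguish the critical points, so the finite critical values are distinct for general $k$.

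Fix such a $k$. Join a regular value $E_0$ to the finite critical values by paths meeting only at $E_0$. The complement of these paths in $\mathbb P^1$ is a disc whose only critical value is $\infty$. Its preimage under $\Phi$ is a disjoint union of discs, so the preimage of the paths is connected. Each path contributes exactly one arc joining two points of $\Phi^{-1}(E_0)$. These arcs therefore form a connected graph, in which we choose a spanning tree.

Each edge of the tree lifts to a vanishing cycle $\ell$ in $\Lambda=H_1(C_{(E_0,k)},\Z)$, and adjacent edges give cycles with intersection number $\pm1$. The complement of the tree is a disc with at most one branch point, so it lifts to one or two discs. Hence these cycles generate $\Lambda$.

By the Picard--Lefschetz formula, the monodromy group contains the maps $1\pm\langle\cdot,\ell\rangle\ell$. Multiplying the operators $\langle\cdot,\ell\rangle\ell$ along chains of adjacent edges gives $\pm\langle\cdot,\ell\rangle\ell'$ for any two of our cycles. Since $\Lambda$ is unimodular, the monodromy group spans $\End_\Z\Lambda$.

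A subgroup of $\Lambda/j\Lambda$ stable under $\End_\Z\Lambda$ has the form $j'\Lambda/j\Lambda$, which proves (b). An endomorphism of $J$ commutes with a finite-index subgroup of the monodromy group. It thus commutes with a power of each $1\pm\langle\cdot,\ell\rangle\ell$, hence with each $\langle\cdot,\ell\rangle\ell$, and so it is a scalar. This proves (a).

For (c), the variety $\{(Q,h)\in S\times\C^2:Q\in C_h\}$ is isomorphic to $S\times\C$, by solving for $k$. Its coordinate ring is factorial. So is its localization, the coordinate ring over $\F$ of $C$ minus the marked points. Since $C$ has an $\F$-rational point, every rational class contains a rational divisor, and is therefore a combination of marked points. Thus $\delta$ generates. It is nonzero because $C$ has positive genus. It is not torsion by (b), because $J[n]$ is not cyclic for $n>1$.
\end{proof}

In type I we write $\Theta_\pm=\Theta_{\infty_\pm}$ and let $\Gamma\subset J$ be the curve $z_1+z_2=0$. It is the image of the curve $\alpha v_1^2=R(z)$, $\alpha v_2^2=R(-z)$. The polynomials $R(\pm z)$ are squarefree and not proportional, so $\Gamma$ is irreducible. By \eqref{eq:Bs},
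\begin{equation}\label{eq:divB}
\dv B=\Theta_++\Theta_--\Gamma ,
\end{equation}
so $\Gamma$ has class $2\Theta$. It is invariant under $D\mapsto2o-D$, which is the map $v_i\mapsto-v_i$.

\section{The integrable cubic H\'enon--Heiles systems}\label{sec:cases}

The $\sigma$-invariant regular functions on $\M$ are the polynomials in $x$, $p_x$, $p_y/y$ and $y^{\pm2}$. Through $\Pi$ these become rational functions on $J$. A \emph{boundary curve} is an irreducible curve in $J$ along which one of them has a pole.

\begin{proposition}\label{prop:models}
For each system there is a rational map $\Pi:\M\dashrightarrow S^{(2)}$ that identifies $\C(S^{(2)})$ with the field of $\sigma$-invariant rational functions. It satisfies $\Pi^*\sum dv_i\wedge du_i=\varepsilon\,\Omega$ and $E=H$. The remaining data are as follows.
\[
\begin{array}{lccccc}
\toprule
&\text{type}&\varepsilon&k&\dv(y^2)&\text{boundary curves}\\
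\midrule
\mathrm{KK}&\mathrm I&1&K/36&\Theta_++\Theta_--\Gamma&\Theta_+,\ \Theta_-,\ \Gamma\\
\mathrm{KdV}_5&\mathrm{II}&1&K/4&\Theta_{O_+}+\Theta_{O_-}-2\Theta_\infty&\text{(not needed)}\\
\mathrm{SK}&\mathrm I&2&K/9+\mu\omega&\Gamma+\Gamma'-4\Theta_-&\Theta_-,\ \Gamma,\ \Gamma'\\
\bottomrule
\end{array}
\]
Here $\Gamma'$ is the translate of $\Gamma$ by $-\delta$. In particular, in all three cases:
\begin{itemize}
\item[$(*)$] $y^2$ has simple zeros along two curves that differ by translation by a nonzero multiple of $\delta$.
\end{itemize}
\end{proposition}

We prove this case by case.

\subsection{Case (iii): the Kaup--Kupershmidt system}

Take type I with
\[
\alpha=8a^2,\qquad \beta=\frac\mu6,\qquad g(u)=\frac{u^3-3\omega u^2-9\omega^2u+27\omega^3}{12a^2}.
\]
With $w=p_y/y$, the separation variables of \cite{RGC,VMC}, as normalized in \cite[\S3.1]{PS}, are
\begin{equation}\label{eq:KKmap}
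\xi=-2ax-3w^2,\qquad s=-\frac{w}{4a^2},\qquad p=-\frac{p_x}{4a}+\frac{3w(2ax+w^2+\omega)}{4a^2},\qquad \rho=\frac{K|_{\mu=0}}{y^4}.
\end{equation}
It is shown there that $\sum dv_i\wedge du_i=\Omega$, $A=H|_{\mu=0}$ and $B=-y^2/6$. Then \eqref{eq:Ek} gives $E=H$ and $k=K/36$. By \eqref{eq:KKmap}, the functions $w,x,p_x$ are polynomials in $s,\xi,p$. The other assertions now follow from $y^2=-6B$, \eqref{eq:Bs} and \eqref{eq:divB}.

\subsection{Case (ii): the KdV\texorpdfstring{$_5$}{5} system}

Take type II with
\[
\alpha=2a^2,\qquad\beta=\frac{\mu a^2}2,\qquad q(u)=\frac{u(u+2\omega_2)(2u+4\omega_2-\omega_1)^2}{16a^2}.
\]
The parabolic coordinates and their momenta are determined by
\[
x=\frac\xi a+\frac{4\omega_2-\omega_1}{4a},\qquad y^2=-\frac{u_1u_2}{a^2},\qquad p_x=2a(p+\xi s),\qquad \frac{p_y}y=2a^2s .
\]
They are canonical and satisfy \eqref{eq:II} with $E=H$ and $k=K/4$ \cite[\S3.2]{PS}. The divisor of $y^2$ follows from $\dv u=O_++O_--2\infty$. Its two zero curves differ by $O_+-O_-\sim2\delta$.

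\subsection{Case (i): the Sawada--Kotera system}\label{ss:SK}

We need precise information on poles, so we rederive the variables of \cite{BRW,VMC} in a form that displays them. Fix $\kappa$ with $\kappa^2=-\mu$. Take type I with
\[
\alpha=\frac12,\qquad \beta=\frac{2a\mu}3=-\frac{2a\kappa^2}{3},\qquad g(u)=\frac\omega2u^2+\frac a3u^3 .
\]
By \eqref{eq:sextic}, $(\kappa\beta v)^2=z^6+O(z^4)$. We label the marked points so that $\kappa\beta v=\pm z^3+O(z)$ at $\infty_\pm$.

\medskip\noindent\textbf{The separation map.} Here
\[
A=\tfrac12(p^2+s^2\rho)+g(\xi)+\tfrac12(\omega+2a\xi)\rho,\qquad B=ps+\omega\xi+a\xi^2+\tfrac a3\rho .
\]
For the form $dp\wedge d\xi+\frac12ds\wedge d\rho$, the Hamiltonian flow of $B$ is
\[
\xi'=s,\qquad s'=-\tfrac{2a}3,\qquad p'=-\omega-2a\xi,\qquad\rho'=2p,
\]
and along it $A'=sB$. Start from the point
\[
(p,s,\xi,\rho)=(p_x,w,x,y^2),\qquad w=\frac{p_y}y-\frac\kappa{y^2}.
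\]
Under this substitution the form becomes $\Omega$, and $A$ becomes $H-\kappa w$. Now apply the time-one flow of $\kappa\log B$. This is a birational canonical map, equal to the flow of $B$ for time $t=\kappa/B$. The composite is our map $\Pi$:
\begin{equation}\label{eq:SKmap}
\begin{aligned}
B&=p_xw+\omega x+ax^2+\tfrac a3y^2,\qquad t=\kappa/B,\\
s&=w-\tfrac{2a}3t,\qquad \xi=x+wt-\tfrac a3t^2,\\
p&=p_x-(\omega+2ax)t-awt^2+\tfrac{2a^2}9t^3,\\
\rho&=y^2+2p_xt-(\omega+2ax)t^2-\tfrac{2a}3wt^3+\tfrac{a^2}9t^4 .
\end{aligned}
\end{equation}
By \eqref{eq:trace} with $f=1$, we have $\varepsilon=2$. Integrating $A'=sB$ gives
\[
A=H-\kappa w+B\bigl(wt-\tfrac a3t^2\bigr)=H+\frac{\beta}{2B},
\]
so $E=H$. In the expression \eqref{eq:Ek} for $k$ the negative powers of $B$ cancel, and
\[
k=B^2y^2+2\kappa p_xB-\kappa^2\bigl(\omega+\tfrac43ax\bigr)
=\Bigl(By+\frac{\kappa p_x}{y}\Bigr)^2+\mu\Bigl(\frac{p_x^2}{y^2}+\frac43ax+\omega\Bigr)=\frac K9+\mu\omega .
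\]

\medskip\noindent\textbf{The boundary curves.} Reversing the flow gives
\begin{equation}\label{eq:SKinv}
x=\xi-st-\tfrac a3t^2,\qquad y^2=\rho-2pt-(\omega+2a\xi)t^2+\tfrac{2a}3st^3+\tfrac{a^2}9t^4,\qquad t=\frac{\kappa(z_1+z_2)}\beta .
\end{equation}
By \eqref{eq:sextic} and \eqref{eq:Bs}, the first formula is equivalent to
\[
\beta x+k=\frac{(z_1^3-\kappa\beta v_1)-(z_2^3-\kappa\beta v_2)}{z_1-z_2};
\]
compare \cite[(76)]{VMC}. So the polar divisor of $x$ on $J$ is $2\Theta_-$. By Lemma~\ref{lem:form}, the Hamiltonian fields of $H$ and $K$ form a basis of translation-invariant fields on $J$. The equations of motion
\[
p_x=\dot x,\qquad ay^2=-\ddot x-\omega x-ax^2,\qquad 2yp_y=(y^2)^{\textstyle\cdot}
\]
then show that $p_x$, $y^2$ and $yp_y$ have poles only on $\Theta_-$. The pole of $y^2$ has order at most four.

At a general point of $\Gamma$, the function $t$ is a local equation of $\Gamma$, and $\rho=O(t^2)$, $st=O(1)$. Also $p\ne0$ there, because $v_1^2-v_2^2=4z_1$ on $\Gamma$. By \eqref{eq:SKinv}, $y^2$ has a simple zero on $\Gamma$.

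The time reversal $\mathsf T:(p_x,p_y)\mapsto(-p_x,-p_y)$ induces a birational self-map of $J$, hence an automorphism. It reverses the invariant fields, so it has the form $D\mapsto\text{const}-D$. It preserves $x$, and therefore $\Theta_-$. This fixes the constant:
\begin{equation}\label{eq:T}
\mathsf T(D)=o+2\infty_--D=2o-\delta-D .
\end{equation}
Since $\mathsf T$ preserves $y^2$, this function also has a simple zero on $\mathsf T(\Gamma)=\Gamma'$. A curve in a simple abelian surface has finite stabilizer, so $\Gamma'\ne\Gamma$ by Lemma~\ref{lem:J}. The divisor $\dv(y^2)-\Gamma-\Gamma'+4\Theta_-$ is effective and numerically trivial, hence zero. This completes the proof of Proposition~\ref{prop:models}.\qed

\medskip\noindent\textbf{The deformation field, the recursion operator and the control matrix.}

\begin{proposition}\label{prop:explicit}
In the coordinates $(p,s,\xi,\rho)$ of \eqref{eq:SKmap}, the SK operator $N=N_{1,0,u}$ satisfies $NP_0=\mathcal L_XP_0$, where
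\[
X=-(\xi p+\rho s)\,\partial_p-(p+\xi s)\,\partial_s,\qquad
N=\begin{pmatrix}\xi&\rho&0&s/2\\1&\xi&-s&0\\0&0&\xi&1/2\\0&0&2\rho&\xi\end{pmatrix}.
\]
Its control matrix is given by
\[
N^*\begin{pmatrix}dH\\dk\end{pmatrix}=
\begin{pmatrix}\xi+\dfrac\beta{2B^2}&\dfrac1{2B}\\[9pt]2B\rho-\dfrac{\beta^2}{2B^3}&\xi-\dfrac\beta{2B^2}\end{pmatrix}
\begin{pmatrix}dH\\dk\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
We have $P_0=2\sum\partial_{u_i}\wedge\partial_{v_i}$ and $X=-\sum u_iv_i\partial_{v_i}$. Hence $\mathcal L_XP_0=2\sum u_i\,\partial_{u_i}\wedge\partial_{v_i}=NP_0$. The matrix of $N$ is \eqref{eq:Nnmf} rewritten in $(p,s,\xi,\rho)$. By \eqref{eq:I}, the form $dk+2z_i\,dH$ lies in the span of $du_i,dv_i$, so $N^*$ multiplies it by $u_i$. Solving these two relations, with $z_{1,2}=\beta/(2B)\pm B\sqrt\rho$, gives the control matrix.
\end{proof}

Setting $\kappa=0$ in $X$ and $N$ gives $\sqrt2$ times the polynomial SK data of \cite{PS}.

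\section{Classification of the rational separating operators}\label{sec:class}

This section proves Theorem~\ref{thm:A}. We write $\M_h$ for the level set of $(H,k)$. For very general $h$ it is birationally the double cover of $J_h$ obtained by adjoining $y$. It is irreducible by $(*)$.

\subsection{Existence}

Let $f$ be nonconstant, and let $Q_i=(u_i,v_i)$ be the two points of $\Psi_{n,m}\circ\Pi$. By Lemma~\ref{lem:form},
\begin{equation}\label{eq:OmN}
n\varepsilon\,\Omega=\sum_i dv_i\wedge du_i,\qquad
n\varepsilon\,\Omega(N_{n,m,f}\,\cdot,\cdot)=\sum_i f(Q_i)\,dv_i\wedge du_i .
\end{equation}
The second form is symmetric in the two points, so $N_{n,m,f}$ is rational when $f$ is. Every linear combination of $P_0$ and $P_1=n\varepsilon\sum f(Q_i)\,\partial_{u_i}\wedge\partial_{v_i}$ is a direct sum of bivectors on two planes, and so is Poisson. The level sets are locally products of two curves, one in each plane. This gives the invariance of $\operatorname{span}\{dH,dK\}$. Finally, the curves $C_h$ through a general point of $S$ have varying tangents, so $f$ is nonconstant on a general $C_h$. This gives the last condition of Definition~\ref{def:sep}.

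\subsection{The web of eigendirections}

Now let $N$ be any rational separating operator. On $\M_h$ it has two eigendirections, $d\lambda_2=0$ and $d\lambda_1=0$. The \emph{standard web} on $J$ is the pair of direction fields tangent to the curves $\Theta_Q$.

\begin{proposition}\label{prop:web}
There is a unique pair $(n,m)$ such that the eigendirections of $N$ on the generic level set are the pull-back of the standard web under $\Psi_{n,m}\circ\Pi$.
\end{proposition}

\begin{proof}
Fix a very general $h$, and regard $J=J_h$ as a group with origin $o$.

\emph{Step 1: $J$ is a sum of two curves.} Write $h=(h_1,h_2)$. Near a general point of $\M_h$, formula \eqref{eq:DN} gives
\[
\Omega=\sum_j dh_j\wedge\Bigl(\frac{\partial\psi_1}{\partial h_j}\,d\lambda_1+\frac{\partial\psi_2}{\partial h_j}\,d\lambda_2\Bigr).
\]
By comparison with Lemma~\ref{lem:form}, the two forms in parentheses restrict on $\M_h$ to a basis of invariant one-forms of $J$. Integrating them shows that $\M_h\to J$ is locally of the form
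\[
(\lambda_1,\lambda_2)\longmapsto b_1(\lambda_1)+b_2(\lambda_2).
\]
The eigenvalues are algebraic functions, so their level curves are algebraic. Hence $b_i$ parametrizes a piece of an irreducible algebraic curve $D_i\subset J$. Its stabilizer $G_i$ is finite, because $J$ is simple. Put $G=G_1\cap G_2$.

\emph{Step 2: counting directions.} Let $\W\subset\mathbb P(TJ)$ be the closure of the set of images of the eigendirections at general points of $\M_h$. It has degree at most four over $J$, and it is defined over $\F$. Since $\M_h$ is irreducible, $\W=\W_1\cup\W_2$, where $\W_i$ is the irreducible surface
\[
\W_i=\overline{\{(b_1+b_2,\ T_{b_i}D_i):\ b_1\in D_1,\ b_2\in D_2\text{ smooth points}\}} .
\]
The general integral curves of $\W_1$ are the translates $D_1+b_2$ with $b_2\in D_2$.

A general point of $J$ has $D_1\cdot D_2$ decompositions $b_1+b_2$. Two of them give the same translate of $D_1$ exactly when $b_2'-b_2\in G_1$. As $b_2$ is general in $D_2$ and $G_1$ is finite, this is equivalent to $b_2'-b_2\in G$. Distinct translates have distinct tangents at a general point, by uniqueness of the integral curves of a local direction field. Therefore $\W_1$, and by symmetry $\W_2$, has degree
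\[
d=\frac{D_1\cdot D_2}{|G|}=D_1'\cdot D_2',\qquad D_i'=D_i/G\subset J/G .
\]

By Lemma~\ref{lem:J}(a), the N\'eron--Severi group of $J/G$ is generated by one ample class $L$. Write $m_iL$ for the class of $D_i'$. Then $d=m_1m_2L^2$, and $L^2$ is positive and even. There are two possibilities.
\begin{itemize}
\item If $\W_1=\W_2$, then $D_1$ is a translate of $D_2$.
\item If $\W_1\ne\W_2$, then $2d\le4$. So $L^2=2$ and $m_1=m_2=1$. Both $D_i'$ are principal polarizations, and their stabilizers $G_i/G$ are trivial.
\end{itemize}
In either case $G_1=G_2=G$ and $m_1=m_2$.

\emph{Step 3: Galois invariance.} The group $G$ is the stabilizer of every general integral curve of $\W$, so it is Galois stable. By Lemma~\ref{lem:J}(b), $G=J[n]$ for a unique $n\ge1$. Multiplication by $n$ identifies $J/G$ with $J$ and $L$ with $\Theta$. Now $d=2m_1^2\le4$ forces $m_1=m_2=1$.

Both curves $nD_i$ are therefore translates of the Abel image of $C$. So there are points $Q_i(\lambda_i)\in C$ and a constant class $c$ of degree zero with
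\[
n\bigl(b_1(\lambda_1)+b_2(\lambda_2)\bigr)+c=Q_1(\lambda_1)+Q_2(\lambda_2).
\]
Thus $\W$ is the pull-back of the standard web under multiplication by $n$ followed by translation by $c$.

A translation preserving the standard web permutes the curves $\Theta_Q$. It then preserves $C\subset\Pic^1(C)$, and so is trivial. Hence $c$ is determined by $\W$, and is $\F$-rational. By Lemma~\ref{lem:J}(c), $c=m\delta$ for a unique $m\in\Z$.
\end{proof}

\subsection{The eigenvalues}

Put $\Psi=\Psi_{n,m}$, with $(n,m)$ as in Proposition~\ref{prop:web}. Over a dense open subset of $\M$, let $\M'$ be the double cover obtained by ordering the two points $Q_1,Q_2$ of $\Psi\circ\Pi$.

\begin{lemma}\label{lem:irr}
For very general $h$, the general fibre of $Q_1:\M'_h\to C_h$ is irreducible. In particular, $\M_h'$ is irreducible.
\end{lemma}

\begin{proof}
For any $Q\in C_h$, the curve $Z_Q=\Psi^{-1}(\Theta_Q)\subset J_h$ is smooth because $\Psi$ is \'etale, and connected because it is ample. So it is irreducible. The fibre over a general $Q$ is birationally the double cover of $Z_Q$ obtained by adjoining $y$. It suffices to find a simple zero of $y^2$ on $Z_Q$.

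The curve $\Delta=\{2Q':Q'\in C_h\}$ has finite stabilizer, while $\delta$ has infinite order. So one of the two curves in $(*)$, say $Y$, satisfies $\Psi(Y)\ne\Delta$. The preimage of $\Psi(Y)$ in $C_h\times C_h$ is symmetric. It therefore has a component that dominates both $\Psi(Y)$ and the first factor. At a general point $(Q,Q')$ of this component, the sum map to $J_h$ is \'etale and the component is transverse to $\{Q\}\times C_h$. Hence $Z_Q$ meets $Y$ transversally at a general point of $Y$, and this is the required simple zero.
\end{proof}

By Proposition~\ref{prop:web}, we may label the eigenvalues on $\M'$ so that $\lambda_i$ depends locally only on $(Q_i,h)$. By \eqref{eq:DN}, the same then holds for $\nu_i$. The functions $\lambda_i$ are rational on $\M'$. So are the forms $\Omega_i=d\nu_i\wedge d\lambda_i$, since they are obtained from $\Omega$ by the spectral projectors of $N$. The first identity of \eqref{eq:OmN} gives
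\[
n\varepsilon\,\Omega_1-dv_1\wedge du_1=-\bigl(n\varepsilon\,\Omega_2-dv_2\wedge du_2\bigr).
\]
In the local coordinates $(u_1,u_2,E,k)$, the left side involves neither $u_2$ nor $du_2$. The right side involves neither $u_1$ nor $du_1$. Both sides therefore equal $\chi\,dE\wedge dk$, where the rational function $\chi$ is locally constant on $\M'_h$.

By Lemma~\ref{lem:irr}, $\chi$ is constant on $\M_h'$. The involution exchanging $Q_1$ and $Q_2$ preserves $\M_h'$ and changes the sign of $\chi$. Hence $\chi=0$, that is,
\begin{equation}\label{eq:split}
n\varepsilon\,d\nu_i\wedge d\lambda_i=dv_i\wedge du_i,\qquad i=1,2 .
\end{equation}

By Lemma~\ref{lem:irr} again, $\lambda_1$ descends to a rational function on $\mathcal C$. By \eqref{eq:split}, $d\lambda_1\wedge dv_1\wedge du_1=0$, so this function is locally constant on the fibres of $\mathcal C\dashrightarrow S$. These fibres are parametrized by $E$ and are irreducible. Therefore $\lambda_1=f(Q_1)$ for a nonconstant $f\in\C(u,v)$. Applying the involution gives $\lambda_2=f(Q_2)$.

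Since $\Omega(N\cdot,\cdot)=\sum\lambda_i\Omega_i$, formulas \eqref{eq:split} and \eqref{eq:OmN} show that $N=N_{n,m,f}$. The eigendirections determine $(n,m)$, and the eigenvalues then determine $f$. Theorem~\ref{thm:A} is proved.\qed

\section{Global separating operators}\label{sec:global}

\subsection{Regular operators}

\begin{lemma}\label{lem:poles}
Let $C$ be the generic curve of type I, and let $f\in\C(u,v)$ be nonconstant.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all poles of $f|_C$ are $\F$-rational points, then $f$ is a polynomial.
\item If $f$ is a polynomial, then $f|_C$ has poles at both $\infty_+$ and $\infty_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f$ has a pole along an irreducible curve $Y\subset\C^2$. The map $\pi$ is finite, so $\pi(Y)$ is a curve. Thus $Y\cap C$ is a nonempty finite set of poles of $f|_C$. The variety $\{(Q,h):Q\in Y\cap C_h\}\simeq Y\times\C$ is irreducible, so this set is a single Galois orbit. By hypothesis it is then a single point. Hence $\pi$ maps $Y$ birationally onto a line.

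The preimage of a line is either a curve $\alpha v^2=\text{const}-g(u)$ or a curve \eqref{eq:sextic} with complex $E,k$. A cubic is not a square. Neither is $R$: a sextic square with no $z^5$ or $z^3$ term has no $z$ term. So the preimage of every line is an irreducible double cover of it, a contradiction.

(b) At either marked point use the parameter $\tau=u^{-1/2}$. Then $z=b\tau^{-1}+O(\tau)$ with $b^2=\beta$, and
\[
v(\tau)=v_0(\tau)+\frac{b\tau^2+E\tau^3}{2\alpha c}+O(\tau^4).
\]
Here $v_0=\sqrt{-g(\tau^{-2})/\alpha}=c\tau^{-3}+\cdots$ is an odd series with complex coefficients, and $c\neq0$. Factor
\[
f(\tau^{-2},V)=f_0(\tau^{-2})\prod_{j=1}^d(V-w_j),
\]
where $f_0$ is a polynomial and the $w_j$ are Puiseux series in $\tau$ over $\C$. Put $r_j^\pm=\operatorname{ord}_\tau(v(\pm\tau)-w_j)$.

Since $E$ is transcendental over $\C$, we have $r_j^\pm\le3$. Since $v(\tau)-v(-\tau)$ has order $-3$, one of $r_j^\pm$ is at most $-3$. So $r_j^++r_j^-\le0$. If $f|_C$ has no pole at the chosen point, then
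\[
0\le\operatorname{ord}_\tau\bigl(f(\tau^{-2},v(\tau))\,f(\tau^{-2},v(-\tau))\bigr)=-4\deg f_0+\sum_j(r_j^++r_j^-).
\]
Hence $f_0$ is constant, and for each $j$ one of $r_j^\pm$ equals $3$. Every $w_j$ then has the same nonzero coefficient $b/(2\alpha c)$ of $\tau^2$. But $\sum_jw_j$ is a polynomial in $\tau^{-2}$. So $d=0$ and $f$ is constant, a contradiction.
\end{proof}

Part (b) is a form of the known fact that Okamoto's space for the first Painlev\'e equation has no nonconstant regular functions; see \cite{Ok,STT}.

\begin{proof}[Proof of Theorem~\ref{thm:B} and Theorem~\ref{thm:C}(a)]
Let $N$ be regular. By Theorem~\ref{thm:A}, $N=N_{n,m,f}$. Its trace $2f(Q_1)+2f(Q_2)$ is a $\sigma$-invariant regular function, so on $J$ it has poles only along boundary curves.

For each pole $Q$ of $f|_C$, the trace has a pole along the irreducible curve $\Psi_{n,m}^{-1}(\Theta_Q)$, which has class $n^2\Theta$. The boundary curves have class $\Theta$ or $2\Theta$. Hence $n=1$, and Proposition~\ref{prop:models} gives
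\[
Q\sim\infty_-+m\delta\quad\text{(SK)},\qquad Q\sim\infty_++m\delta\ \text{ or }\ Q\sim\infty_-+m\delta\quad\text{(KK)}.
\]
In particular, every pole is $\F$-rational. By Lemma~\ref{lem:poles}, $f$ is a polynomial and both $\infty_\pm$ are poles.

For SK this is impossible, since only one pole is allowed. For KK, translation by $m\delta$ must permute $\infty_+$ and $\infty_-$, so $m=0$. Conversely, the functions \eqref{eq:KKmap} are regular on $\M$. So the KK operator $N_{1,0,f}$ is regular for every polynomial $f$, by \eqref{eq:trace} and \eqref{eq:OmN}.
\end{proof}

\subsection{A holomorphic operator for the Sawada--Kotera system}

\begin{proof}[Proof of Theorem~\ref{thm:C}(b)]
We keep the notation of \S\ref{ss:SK}. Choose $c$ with $c^2=-2a/3$, and put $b=\kappa c$ and $\gamma=bc/2\neq0$. Consider the auxiliary system
\begin{equation}\label{eq:PI}
\frac{du}{d\zeta}=v,\qquad\frac{dv}{d\zeta}=-\omega u-au^2-\gamma\zeta .
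\end{equation}
Affine changes of $u$ and $\zeta$ turn it into the first Painlev\'e equation. The Stokes multipliers of the associated linear problem are entire functions of $(u,v,\zeta)$. They are constant along solutions, and together they determine the solution \cite{KaKi,FIKN}. So one of them, $I$, gives a nonconstant entire function $f(u,v)=I(u,v,0)$.

\emph{Step 1: $f$ extends across $\infty_+$.} Introduce coordinates $(\tau,e,\zeta)$ near the poles of the solutions by
\[
u=\tau^{-2},\qquad v=c\tau^{-3}W,\qquad W=\bigl(1+c^{-2}(-\omega\tau^2-2\gamma\zeta\tau^4+2b\tau^5+2e\tau^6)\bigr)^{1/2},
\]
with $W=1$ at $\tau=0$. Then $e=F+\gamma\zeta u-b/\tau$, and \eqref{eq:PI} becomes
\[
\frac{d\tau}{d\zeta}=-\frac c2W,\qquad\frac{de}{d\zeta}=\gamma\,\frac{1-W}{\tau^2}.
\]
This system is holomorphic near $\tau=0$ and transverse to that hypersurface. Composing $I$ with its flow for a small fixed time extends $I$ holomorphically across $\tau=0$.

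At $\infty_+$, choose the sign of $\tau=u^{-1/2}$ so that $v\sim c\tau^{-3}$. The relations $\kappa\beta v\sim z^3$ and $z^2=\beta u+k$ give $z=b/\tau+O(\tau)$. So for $\zeta=0$ the function $e=E+z-b/\tau$ is holomorphic on $\mathcal C$ near the section $\infty_+$. Hence so is $f$, and by Lemma~\ref{lem:form} so is $f\varpi$.

\emph{Step 2: $N=N_{1,0,f}$ is holomorphic.} By \eqref{eq:SKmap}, \eqref{eq:trace} and \eqref{eq:OmN}, $N$ is holomorphic on $\M$ outside the hypersurface $B=0$. This hypersurface is irreducible, because
\[
y^2B=p_x(yp_y-\kappa)+y^2\bigl(\omega x+ax^2+\tfrac a3y^2\bigr)
\]
is linear in $p_x$ with coprime coefficients.

Consider triples $(Q_1,Q_2,h)$ near a general triple with $Q_1=\infty_+$. Since $\Theta_+$ is not a boundary curve, each branch of $\Pi^{-1}$ is a holomorphic map into $\M$ there. It pulls $2\Omega$ back to $Q_1^*\varpi+Q_2^*\varpi$. This form is nondegenerate, because no nonzero holomorphic differential vanishes at both $Q_1$ and $Q_2$. So the branch is a local biholomorphism.

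By \eqref{eq:divB}, it sends $\{Q_1=\infty_+\}$ into $\{B=0\}$. The correspondence is algebraic, so the points reached contain a dense Zariski open subset of $\{B=0\}$. At these points
\[
2\,\Omega(N\cdot,\cdot)=Q_1^*(f\varpi)+Q_2^*(f\varpi)
\]
is holomorphic by Step 1. The remaining set has codimension at least two, so $N$ extends to all of $\M$ by Hartogs' theorem. The existence argument of Section~\ref{sec:class} shows that $N$ is separating.

\emph{Step 3: the field $X$ and the real form.} The manifold $\M=\C^3\times\C^*$ is Stein, and $H^2(\M,\C)=0$. So the closed form $\Omega(N\cdot,\cdot)$ equals $-d(\iota_X\Omega)$ for a holomorphic vector field $X$. This is equivalent to $\mathcal L_XP_0=NP_0$.

If the parameters are real and $\mu<0$, then $\Pi$ has real coefficients. The conjugate of $N_{1,0,f}$ is $N_{1,0,\bar f}$, where $\bar f$ has the conjugate Taylor coefficients. The operator depends linearly on $f$. One of $f+\bar f$ and $i(f-\bar f)$ is nonconstant, and it gives a real holomorphic separating operator.
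\end{proof}

\subsection{Real operators in the repulsive case}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
Now $\kappa$ is purely imaginary, so conjugating coefficients replaces $\kappa$ by $-\kappa$. This exchanges $\infty_+$ and $\infty_-$, and so turns $\Psi_{n,m}$ into $\Psi_{n,-m}$.

In \eqref{eq:SKmap}, changing the signs of $\kappa,p_x,p_y$ together preserves $\xi,\rho$ and changes the signs of $p,s$. Hence $\bar\Pi=2o-\Pi\circ\mathsf T$. By \eqref{eq:T}, this means $\bar\Pi=\Pi+\delta$. It follows that
\[
\overline{N_{n,m,f}}=N_{n,\,n-m,\,\bar f}\,.
\]
By the uniqueness in Theorem~\ref{thm:A}, the operator is real exactly when $n=2m$ and $f=\bar f$.

On the surface $p_x=p_y=0$, the Jacobian of $(H,K)$ with respect to $(x,y)$ is $12a\mu^2y^{-3}+O(y^{-1})$ as $y\to0$. So it does not vanish identically. Hence the real points of this surface that lie on very general levels are dense in its real part. Let $\mathsf x$ be such a point, with level $h$.

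The rational map $\Pi:\M_h\to J_h$ is a morphism, since $\M_h$ is smooth and $J_h$ is an abelian variety. It is \'etale, since it sends the two independent Hamiltonian fields to independent fields. The point $\mathsf x$ is fixed by $\mathsf T$, so $D=\Pi(\mathsf x)$ satisfies $2D=2o-\delta$. Therefore
\[
\Psi_{2m,m}(D)=m(2o-\delta)-(2m-1)o+m\delta=o .
\]

Recall that $C_h^{(2)}\to J_h$ is the blow-up of $o$. As we approach $\mathsf x$ within the real level surface along different tangent directions, the pair $Q_1+Q_2$ thus tends to infinitely many different canonical divisors. Since $f|_{C_h}$ is nonconstant, the eigenvalues $f(Q_i)$ have infinitely many limit values. So $N_{2m,m,f}$ has no continuous extension at $\mathsf x$. Every real neighbourhood of a point with $p_x=p_y=0$ contains such a point $\mathsf x$.
\end{proof}

\end{document}
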